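\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rel}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\NP}{\textsf{\upshape NP}}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[3-colouring $H$-colourable graphs]
  {A short proof that 3-colouring $H$-colourable graphs is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the problem of 3-colouring a graph that is promised to have a
homomorphism to a fixed 3-colourable graph $\rel H$. Krokhin and Opr\v{s}al
showed that it is \NP-hard whenever $\rel H$ is not bipartite. Existing proofs
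combine an analysis of polymorphisms, based on homology or homotopy, with a
hardness criterion that rests on the PCP theorem or on the combinatorial gap
theorem of Barto and Kozik. We give a complete proof in about two pages, by a
direct reduction from 3-colouring. The topological analysis is replaced by
reordering the steps of a walk, and the gap theorem by a single extremal choice.
The only result used without proof is the \NP-hardness of 3-colouring.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the hardness of colouring a graph under a strong promise.
Fix graphs $\rel H$ and $\rel G$ such that $\rel H$ maps homomorphically to
$\rel G$. In the \emph{promise graph homomorphism problem}
$\PCSP(\rel H,\rel G)$, the input is known to have a homomorphism to $\rel H$,
and a homomorphism to $\rel G$ is wanted. Brakensiek and Guruswami \cite{BG18}
conjectured that this is \NP-hard for all loopless non-bipartite $\rel H$ and
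$\rel G$. For $\rel H=\rel G$ this is the theorem of Hell and
Ne\v{s}et\v{r}il \cite{HN90}. Krokhin and Opr\v{s}al \cite{KO19} settled the
case where $\rel G$ is the triangle $\rel K_3$. Our aim is to prove their
theorem from first principles, as simply as we can.

\subsubsection*{Related work}

The proof in \cite{KO19} has two parts. The first uses chain groups to assign an
integer \emph{degree} to each coordinate of a 3-colouring of a power of an odd
cycle. It shows that few degrees are non-zero, and that degrees add up when
coordinates are identified. The second part is an appeal to the `bounded
essential arity' criterion of Barto, Bul\'in, Krokhin, and Opr\v{s}al
\cite{BBKO21}. That criterion extends one from \cite{AGH17}, and was derived
from the PCP and parallel repetition theorems \cite{ALM+98,AS98,Raz98}.

The first part was later recast and generalised using graph complexes and
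fundamental groups \cite{WZ20,KOWZ23}, and then using edge-path groups
\cite{BB25}. Avvakumov et al.\ \cite{AFO+25} extended the theorem to
$\rel G=\rel K_4$ by means of equivariant topology. These proofs keep the second
part. Barto and Kozik \cite{BK22} removed the PCP theorem from it by proving
their combinatorial gap theorem, which implies a `baby' PCP theorem. The simplest
complete proof that we know of consists of their theorem together with one of
the above analyses of degrees.

In a different direction, the recent preprints \cite{FMW26,Ope26} establish
\NP-hardness of $\PCSP(\rel K_3,\rel K_c)$ for all $c\ge3$. We make no use of
them.

\subsubsection*{Our contribution}

We simplify both parts. In the first, we need no chain groups, complexes, or
fundamental groups. The existence of degrees, the bound on them, and their
behaviour under identification of coordinates all follow from one identity
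(Lemma~\ref{lem:exchange}). In the second, a short extremal argument
(Lemma~\ref{lem:lists}) takes the place of the PCP theorem and of the gap
theorem. The resulting reduction is explicit, though not economical: for the
$k$-cycle, it turns a graph with $n$ vertices into one with $O_k(n^{2k/3})$
vertices.

Several ingredients are borrowed. The degrees, the properties of them in
Lemmas~\ref{lem:degrees} and~\ref{lem:minors}, and the use of the fact that a
4-cycle cannot wind around a triangle come from \cite{KO19}; what we add is the
short derivation. Weighting the edges of a 3-coloured graph by $\pm1$ is
standard, see e.g.\ \cite{CHJ09}. Our reduction is essentially that of
\cite{BK22}: it applies the polymorphism gadget of \cite{BBKO21} to all small
sets of vertices. Apart from the bound on the size of these sets,
Lemma~\ref{lem:lists} is a special case of \cite[Theorem~1]{BK22}. Our point is
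that this case suffices and has a very short proof. That proof is a
stabilisation argument of a familiar kind; compare Bondy's theorem on induced
subsets \cite{Bon72} and flat extensions of moment matrices \cite{CF96}.

\subsubsection*{Overview of key technical ideas}

A power of the $k$-cycle has a closed walk $0,s,2s,\dots,ks=0$ for every vector
$s$ with entries $\pm1$. We study the winding numbers of these walks, instead of
trying to isolate one coordinate at a time. Under any 3-colouring, the winding
number turns out to be a linear function of $s$ with integer coefficients. It is
odd and at most $k/3$ in absolute value, so the number of non-zero coefficients
is between $1$ and $k/3$.

In the reduction, the coordinates are the 3-colourings of a small set $S$ of
vertices of the input. The non-zero coefficients thus select a short list of
colourings of $S$. When $S\subseteq T$, \emph{every} colouring on the list of $S$
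extends to one on the list of $T$. The gap theorem of \cite{BK22} assumes only
that \emph{some} colouring does, and this difference is what makes our task easy.
Our lists cannot get shorter as $S$ grows, and their length is bounded, so for
some $S$ adding two more vertices does not lengthen the list. Extensions are then
unique, and they fit together to colour the whole input.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the
theorem and the reduction, whose correctness is proved in
Section~\ref{sec:proof}. The appendix, which the proof does not need, shows that
the argument also covers circular cliques.

\section{Preliminaries}\label{sec:prelim}

\subsection{Promise graph homomorphism problems}

Graphs are finite and undirected, and have no loops unless we say otherwise. A
\emph{homomorphism} is a map between vertex sets that sends edges to edges, and
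$\rel H\to\rel G$ means that there is one from $\rel H$ to $\rel G$. The cycle
$\rel C_k$ has vertex set $\Z_k$, with $x$ adjacent to $x\pm1$. A
\emph{3-colouring} is a homomorphism to $\rel K_3=\rel C_3$. Deciding whether a
graph has a 3-colouring is \NP-hard \cite{GJS76}.

\begin{definition}
For fixed $\rel H\to\rel G$, the problem $\PCSP(\rel H,\rel G)$ is to
distinguish graphs that have a homomorphism to $\rel H$ from graphs that have
none to $\rel G$.
\end{definition}

Hardness of this decision problem implies hardness of the search problem
described in the introduction.

\subsection{Polymorphisms}

Let $A$ be a finite set. A \emph{step} is an integer vector $s\in\{-1,1\}^A$. The
\emph{power} $\rel C_k^A$ is the graph whose vertices are the maps
$x\colon A\to\Z_k$, with $x$ adjacent to $x+s$ (computed modulo $k$) for every
step $s$. If $A$ is empty, this is a single vertex with a loop.

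\begin{definition}
A \emph{polymorphism} from $\rel C_k$ to $\rel K_3$ is a 3-colouring of a power
of $\rel C_k$. A polymorphism $g\colon\rel C_k^A\to\rel K_3$ is the \emph{minor}
of $f\colon\rel C_k^B\to\rel K_3$ given by a map $\pi\colon B\to A$ if
$g(x)=f(x\circ\pi)$ for all $x\in\Z_k^A$.
\end{definition}

\section{The Main Result}\label{sec:main}

We prove the following theorem of Krokhin and Opr\v{s}al \cite{KO19}.

\begin{theorem}\label{thm:main}
The problem $\PCSP(\rel H,\rel K_3)$ is \NP-hard for every graph $\rel H$ that is
3-colourable and not bipartite.
\end{theorem}

Such an $\rel H$ contains a cycle of some odd length $k\ge3$. Fix this $k$, and
put $N=\lfloor k/3\rfloor$. The reduction is given by the next definition.

\begin{definition}\label{def:reduction}
Let $\rel I$ be a graph. Call a set $S\subseteq V(I)$ \emph{small} if
$|S|\le2N$. For a small $S$, let $A_S$ be the set of 3-colourings of the subgraph
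of $\rel I$ induced by $S$; in particular, $A_\emptyset$ consists of the empty
map. For small sets $S\subseteq T$, let $\pi_{T,S}\colon A_T\to A_S$ be
restriction to $S$.

Take the disjoint union of the powers $\rel C_k^{A_S}$ over all small $S$,
writing its vertices as pairs $(S,x)$. The graph $\rel I^*$ is obtained from this
union by identifying
\[
  (S,x) \quad\text{with}\quad (T,\,x\circ\pi_{T,S})
\]
for all small $S\subseteq T$ and all $x\in\Z_k^{A_S}$. Two of the resulting
classes are adjacent if they have adjacent representatives. We allow $\rel I^*$
to have loops.
\end{definition}

\begin{theorem}\label{thm:key}
For every graph $\rel I$,
\begin{enumerate}
  \item if $\rel I\to\rel K_3$, then $\rel I^*\to\rel C_k$;
  \item if $\rel I^*\to\rel K_3$, then $\rel I\to\rel K_3$.
\end{enumerate}
\end{theorem}

Let us deduce Theorem~\ref{thm:main}. A graph $\rel I$ with $n$ vertices has at
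most $(n+1)^{2N}$ small sets, and each contributes at most $k^{3^{2N}}$ vertices.
So $\rel I^*$ can be built in polynomial time. If $\rel I$ is 3-colourable, then
$\rel I^*\to\rel C_k\to\rel H$, and otherwise $\rel I^*\not\to\rel K_3$. Should
$\rel I^*$ have a loop, then $\rel I$ is not 3-colourable by (1), and we output
$\rel K_4$ in its place. This reduces 3-colouring to $\PCSP(\rel H,\rel K_3)$.

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof}

\subsection{Degrees of a polymorphism}

Fix a polymorphism $f\colon\rel C_k^A\to\rel K_3$. The \emph{weight} of an edge
traversed from $x$ to $y$ is the number in $\{-1,1\}$ congruent to $f(y)-f(x)$
modulo $3$. The weight of a walk is the sum of the weights of its edges. Thus a
walk from $x$ to $z$ has weight congruent to $f(z)-f(x)$ modulo $3$, and
reversing a walk negates its weight.

\begin{definition}
For a step $s$, let $W_s$ be the closed walk $0,s,2s,\dots,ks=0$. Its
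\emph{winding number} $D_f(s)$ is one third of its weight.
\end{definition}

The weight of $W_s$ is a multiple of $3$ and a sum of $k$ terms $\pm1$, where $k$
is odd. Also, $W_{-s}$ is the reverse of $W_s$. Therefore
\begin{equation}\label{eq:basic}
  D_f(s)\text{ is an odd integer},\qquad |D_f(s)|\le N,\qquad D_f(-s)=-D_f(s).
\end{equation}

\begin{lemma}\label{lem:exchange}
If steps $s,t,s',t'$ satisfy $s+t=s'+t'$, then
\[
  D_f(s)+D_f(t)=D_f(s')+D_f(t').
\]
\end{lemma}

\begin{proof}
A walk of length two has weight $-2$, $0$, or $2$. These numbers are distinct
modulo $3$, so \emph{the weight of a walk of length two is determined by its
first and last vertex}. In particular, swapping two consecutive steps of any
walk, which alters only the vertex between them, does not change its weight.

Now $3D_f(s)+3D_f(t)$ is the weight of the walk from $0$ that takes $k$ steps $s$
and then $k$ steps $t$. By swaps, reorder its steps to $s,t,s,t,\dots,s,t$. The
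new walk consists of walks of length two from $j(s+t)$ to $(j+1)(s+t)$, for
$j=0,\dots,k-1$. Hence its weight depends only on $s+t$.
\end{proof}

\begin{lemma}\label{lem:degrees}
There are unique integers $d_a$, $a\in A$, such that
\[
  \textstyle D_f(s)=\sum_{a\in A}d_a\,s(a) \quad\text{for every step } s.
\]
At least one and at most $N$ of them are non-zero.
\end{lemma}

\begin{proof}
Let $\one$ be the all-ones step, and let $s^a$ denote $s$ with the sign at $a$
flipped. The only possible choice is $d_a=(D_f(\one)-D_f(\one^a))/2$, which is an
integer by \eqref{eq:basic}. If $s(a)=1$, then $s+\one^a=s^a+\one$, so
Lemma~\ref{lem:exchange} gives $D_f(s)-D_f(s^a)=2d_a$. Hence
$D_f(s)-\sum_a d_as(a)$ is unchanged by flipping any one sign, and is therefore
constant. It changes sign when $s$ is replaced by $-s$, so it is zero.

Since $D_f(\one)$ is odd, some $d_a$ is non-zero. Choosing $s$ so that
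$d_as(a)=|d_a|$ for all $a$, we get $\sum_a|d_a|=D_f(s)\le N$.
\end{proof}

We call $d_a$ the \emph{degree} of $f$ at $a$, denote it by $\deg_a f$, and put
$\supp f=\{a\in A\mid \deg_a f\ne0\}$.

\subsection{Minor preservation}

\begin{lemma}\label{lem:minors}
If $g$ is the minor of $f$ given by $\pi$, then
$\deg_a g=\sum_{b\in\pi^{-1}(a)}\deg_b f$ for all $a$. In particular,
$\supp g\subseteq\pi(\supp f)$.
\end{lemma}

\begin{proof}
The sequence of colours that $g$ gives to $W_s$ is the one that $f$ gives to
$W_{s\circ\pi}$. So
$D_g(s)=D_f(s\circ\pi)=\sum_b\deg_b f\cdot s(\pi(b))$ for all $s$, and it remains
to compare the coefficients of $s(a)$.
\end{proof}

\subsection{From short lists to a colouring}

We return to the notation of Definition~\ref{def:reduction}.

\begin{lemma}\label{lem:lists}
Suppose that each small set $S$ has a list $L_S\subseteq A_S$ with
$1\le|L_S|\le N$, and that for all small $S\subseteq T$, every member of $L_S$
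extends to a member of $L_T$. Then $\rel I$ is 3-colourable.
\end{lemma}

\begin{proof}
Among the small sets $S$ with $|S|\le2(|L_S|-1)$, which include $\emptyset$,
choose one with $|L_S|$ as large as possible. Let $T$ be obtained from $S$ by
adding at most two vertices. Then $|T|\le2|L_S|\le2N$, so $T$ is small. If
$|L_T|>|L_S|$, then $|T|\le2(|L_T|-1)$, contrary to the choice of $S$. Thus
$|L_T|\le|L_S|$. Since distinct members of $L_S$ have distinct extensions, each
member of $L_S$ has \emph{exactly one} extension in $L_T$.

Fix $a\in L_S$. For each vertex $v$ of $\rel I$, let $a_v$ be the extension of
$a$ in $L_{S\cup\{v\}}$, and give $v$ the colour $a_v(v)$. Let $uv$ be an edge.
Both $a_u$ and $a_v$ extend to members of $L_{S\cup\{u,v\}}$. These two members
extend $a$, so they are the same 3-colouring $b$. Hence
$a_u(u)=b(u)\ne b(v)=a_v(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
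(1) Let $c$ be a 3-colouring of $\rel I$. The map $(S,x)\mapsto x(c|_S)$ is a
homomorphism from each power $\rel C_k^{A_S}$ to $\rel C_k$. It respects the
identifications because $(x\circ\pi_{T,S})(c|_T)=x(c|_S)$.

(2) A 3-colouring of $\rel I^*$ induces a polymorphism
$f_S\colon\rel C_k^{A_S}\to\rel K_3$ for each small $S$. For small
$S\subseteq T$, the identifications say that $f_S$ is the minor of $f_T$ given by
$\pi_{T,S}$. By Lemmas~\ref{lem:degrees} and~\ref{lem:minors}, the lists
$L_S=\supp f_S$ satisfy the assumptions of Lemma~\ref{lem:lists}. So $\rel I$ is
3-colourable.
\end{proof}

\appendix
\section{Circular cliques}

The \emph{circular clique} $\rel K_{p/q}$ has vertex set $\Z_p$, with $u$
adjacent to $v$ when $v-u$ is congruent to one of $q,q+1,\dots,p-q$. A change of
weights gives the following extension of Theorem~\ref{thm:main}, which is due to
Wrochna and \v{Z}ivn\'y \cite{WZ20}.

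\begin{theorem}
If $2<p/q<4$ and $\rel H$ is a non-bipartite graph with
$\rel H\to\rel K_{p/q}$, then $\PCSP(\rel H,\rel K_{p/q})$ is \NP-hard.
\end{theorem}

\begin{proof}
Choose $k$ as before, and put $N=\lfloor k/2\rfloor$. Given a homomorphism
$f\colon\rel C_k^A\to\rel K_{p/q}$, let the edge from $x$ to $y$ have weight
$r-p/2$, where $r\in\{q,\dots,p-q\}$ is congruent to $f(y)-f(x)$ modulo $p$.
Reversing an edge negates its weight, and each weight has absolute value at most
$p/2-q<p/4$.

The weight of a walk of length two from $x$ to $z$ is thus an integer in the open
interval $(-p/2,p/2)$ that is congruent to $f(z)-f(x)$ modulo $p$. So it is again
determined by $x$ and $z$. The weight of $W_s$ is $mp-kp/2$ for some integer $m$.
Define $D_f(s)$ as this weight divided by $p/2$. Then \eqref{eq:basic} holds, and
the rest of Section~\ref{sec:proof} applies unchanged, showing that
$\rel I^*\to\rel K_{p/q}$ implies $\rel I\to\rel K_3$. Finally,
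$\rel K_4\not\to\rel K_{p/q}$ because $p<4q$, so the reduction of
Section~\ref{sec:main} remains correct.
\end{proof}

\begin{thebibliography}{KOW\v{Z}23}

\bibitem[AFO+25]{AFO+25}
S.~Avvakumov, M.~Filakovsk\'y, J.~Opr\v{s}al, G.~Tasinato, and U.~Wagner.
Hardness of 4-colouring $G$-colourable graphs. arXiv:2504.07592, 2025.

\bibitem[AGH17]{AGH17}
P.~Austrin, V.~Guruswami, and J.~H{\aa}stad.
$(2+\varepsilon)$-Sat is NP-hard.
\emph{SIAM J. Comput.}, 46(5):1554--1573, 2017.

\bibitem[ALM+98]{ALM+98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{J. ACM}, 45(3):501--555, 1998.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP.
\emph{J. ACM}, 45(1):70--122, 1998.

\bibitem[BB25]{BB25}
A.~Beikmohammadi and A.~A. Bulatov.
Discrete homotopy and promise constraint satisfaction problem.
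arXiv:2512.05120, 2025.

\bibitem[BBKO21]{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al.
Algebraic approach to promise constraint satisfaction.
\emph{J. ACM}, 68(4), 2021. arXiv:1811.00970.

\bibitem[BG18]{BG18}
J.~Brakensiek and V.~Guruswami.
Promise constraint satisfaction: Structure theory and a symmetric Boolean
dichotomy. In \emph{Proc. SODA 2018}, pages 1782--1801.

\bibitem[BK22]{BK22}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
In \emph{Proc. SODA 2022}. arXiv:2107.09423.

\bibitem[Bon72]{Bon72}
J.~A. Bondy. Induced subsets.
\emph{J. Combin. Theory Ser. B}, 12:201--202, 1972.

\bibitem[CF96]{CF96}
R.~E. Curto and L.~A. Fialkow.
Solution of the truncated complex moment problem for flat data.
\emph{Mem. Amer. Math. Soc.}, 119(568), 1996.

\bibitem[CHJ09]{CHJ09}
L.~Cereceda, J.~van~den Heuvel, and M.~Johnson.
Mixing 3-colourings in bipartite graphs.
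\emph{European J. Combin.}, 30(7):1593--1606, 2009.

\bibitem[FMW26]{FMW26}
Y.~Fei, D.~Minzer, and S.~Wang.
On the hardness of 4-to-1 games with perfect completeness.
arXiv:2610.12378, 2026.

\bibitem[GJS76]{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem[HN90]{HN90}
P.~Hell and J.~Ne\v{s}et\v{r}il.
On the complexity of $H$-coloring.
\emph{J. Combin. Theory Ser. B}, 48(1):92--110, 1990.

\bibitem[KO19]{KO19}
A.~Krokhin and J.~Opr\v{s}al.
The complexity of 3-colouring $H$-colourable graphs.
In \emph{Proc. FOCS 2019}. arXiv:1904.03214.

\bibitem[KOW\v{Z}23]{KOWZ23}
A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna, and S.~\v{Z}ivn\'y.
Topology and adjunction in promise constraint satisfaction.
\emph{SIAM J. Comput.}, 52(1):38--79, 2023. arXiv:2003.11351.

\bibitem[Ope26]{Ope26}
OpenAI.
Hardness of finding large independent sets in three-colorable graphs.
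Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Raz98]{Raz98}
R.~Raz. A parallel repetition theorem.
\emph{SIAM J. Comput.}, 27(3):763--803, 1998.

\bibitem[W\v{Z}20]{WZ20}
M.~Wrochna and S.~\v{Z}ivn\'y.
Improved hardness for $H$-colourings of $G$-colourable graphs.
In \emph{Proc. SODA 2020}. arXiv:1907.00872.

\end{thebibliography}

\end{document}
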